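\documentclass[12pt]{amsart}

\usepackage{amssymb, amsfonts}
\usepackage{geometry}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\tS}{\widetilde\Sigma}

\begin{document}

\title{Free boundary minimal annuli and M\"obius bands of least index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a free boundary minimal annulus or M\"obius band immersed in the unit ball $\mathbb B^n$ has Morse index at least $n+1$, and that equality holds only for the critical catenoid and the critical M\"obius band. For $n=4$ this establishes a conjecture of Medvedev in the class of M\"obius bands, with no embeddedness assumption. We also compute the index and the nullity of all Fraser--Sargent annuli and M\"obius bands, which proves a conjecture of Medvedev and Morozov. Finally, we show that an embedded free boundary minimal surface of index 4 in $\mathbb B^3$ is the critical catenoid unless it has genus zero and exactly three boundary components.
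\end{abstract}

\maketitle

\section{Introduction}

A compact surface immersed in the Euclidean unit ball $\mathbb B^n$ is a \textit{free boundary minimal surface} if it is minimal, its boundary lies in $\partial\mathbb B^n$, and it meets $\partial \mathbb B^n$ at a right angle. Its \textit{(Morse) index} counts the independent normal directions in which the second variation of the area is negative, the boundary being free to slide along the sphere.

The flat disk has index $n-2$, and Fraser and Schoen~\cite{FS} proved that all other surfaces have index at least $n$. Devyver~\cite{Dev}, Smith--Zhou~\cite{SZ} and Tran~\cite{Tra20} showed that the critical catenoid in $\mathbb B^3$ has index 4. Devyver and Tran also showed that no other annulus in $\mathbb B^3$ has this index. More recently the index of some families of symmetric surfaces in $\mathbb B^3$ was found by Tran~\cite{Tra26} and by Karpukhin--Schulz~\cite{KS}. All these computations are in codimension one, where the Jacobi operator is scalar. In higher codimension the basic result is the following.

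\begin{theorem}[Medvedev~\cite{Med}]\label{med}
The critical M\"obius band in $\mathbb B^4$ has index $5$.
\end{theorem}

\begin{conjecture}[Medvedev~\cite{Med}]\label{conj}
No other embedded non-orientable free boundary minimal surface in $\mathbb B^4$ has index $5$.
\end{conjecture}

Our main result turns Theorem~\ref{med} into a sharp inequality with a rigidity statement, valid in every codimension.

\begin{theorem}\label{main}
Let $\Sigma$ be a non-flat free boundary minimal surface immersed in $\mathbb B^n$. Then
$$
\Ind(\Sigma)\geqslant n+1.
$$
If $\Sigma$ is an annulus or a M\"obius band, then equality holds if and only if $\Sigma$ is the critical catenoid or the critical M\"obius band, lying in a linear subspace of dimension $3$ or $4$ respectively.
\end{theorem}

In particular, Conjecture~\ref{conj} holds for M\"obius bands, even immersed ones. The inequality is a short adaptation of the arguments of~\cite{Dev,Tra20} for hypersurfaces. The substance of the theorem is the equality case.

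By the classification of Fraser and Schoen~\cite{FS}, it is enough to show that the coordinate functions of a surface of index $n+1$ are \emph{first} Steklov eigenfunctions. For a hypersurface one simply multiplies Steklov eigenfunctions by the unit normal. In higher codimension this fails, because the normal connection adds a positive term to the second variation. We proceed in two steps. A test field vanishing on the boundary shows that $\Sigma$ lies in $\mathbb B^4$ and that its normal curvature does not change sign. We then write the second variation as a scalar Schr\"odinger form with negative potential, plus a perfect square, plus a negative boundary term (Claim~\ref{square}). The square can be made to vanish on solutions of the scalar equation, which restores the comparison with the Steklov problem.

Our second result extends Theorem~\ref{med} to the whole family of rotationally symmetric surfaces found in~\cite{FTY,FSa}. For integers $k>l\geqslant1$ let $\mathbb A_{k,l}$ be the Fraser--Sargent annulus. For even $k$ and odd $l$ let $\mathbb M_{k,l}$ be the M\"obius band that it covers (see Section~\ref{notation}). Thus $\mathbb M_{2,1}$ is the critical M\"obius band. Define $T>0$ and $\rho$ by
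\begin{equation}\label{rho}
\rho=k\tanh kT=l\coth lT.
\end{equation}

\begin{theorem}\label{FSindex}
The equation
$$
m^2-2\rho\, m\coth mT+2\rho^2-k^2-l^2=0
$$
has exactly one positive root $m_*$, and $k+l<m_*<2k$. In $\mathbb B^4$ one has
$$
\Ind(\mathbb A_{k,l})=4k+2\lceil m_*\rceil-3,\qquad \Ind(\mathbb M_{k,l})=2k+2\lceil m_*/2\rceil-3 .
$$
The nullity of $\mathbb A_{k,l}$ is $7$ if $m_*$ is an integer, and $5$ otherwise. The nullity of $\mathbb M_{k,l}$ is $7$ if $m_*$ is an even integer, and $5$ otherwise.
\end{theorem}

For example, $\mathbb M_{k,k-1}$ has index $4k-3$ and nullity $5$, and $k=2$ gives Theorem~\ref{med}. Medvedev and Morozov~\cite{MM} obtained non-matching upper and lower bounds for the index of these surfaces. On numerical grounds they conjectured that $\Ind(\mathbb A_{k,l})\geqslant 6k+2l-1$. This follows from Theorem~\ref{FSindex}, since $\lceil m_*\rceil\geqslant k+l+1$.

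\subsection{Discussion}

It is natural to expect that the topological hypothesis in Theorem~\ref{main} is superfluous. We do not prove this, and Conjecture~\ref{conj} remains open for surfaces of negative Euler characteristic. For $n=3$ the expectation is the well-known conjecture that the critical catenoid is the only surface of index 4. An embedded counterexample must have genus zero~\cite{Dev,Tra20}. The number $b$ of its boundary components satisfies $3\leqslant b\leqslant 13$ by~\cite{ACS} (see~\cite{Tra26}), and an estimate of Carlotto~\cite{Car} gives $b\leqslant 9$. We reduce the problem to one topological type.

\begin{theorem}\label{three}
Let $\Sigma\subset\mathbb B^3$ be an embedded free boundary minimal surface with position vector $u$ and unit normal $\nu$.
\begin{enumerate}
\item If $\Sigma$ has genus zero and $b$ boundary components, and $u\cdot\nu\neq0$ in the interior, then $\Ind(\Sigma)\geqslant b+1$.
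\item If $\Ind(\Sigma)=4$, then either $\Sigma$ is the critical catenoid, or it has genus zero and $b=3$.
\end{enumerate}
\end{theorem}

The case $b=3$ is not excluded by our argument.

Among closed minimal surfaces in $\mathbb S^4$, Kusner and Wang~\cite{KW} characterized the tori of least index, and Carlotto, Li and Wang~\cite{CLW} characterized the embedded surfaces of index 5. The normal frame that we use, which is adapted to the quartic Hopf differential, comes from~\cite{KW}. It was brought to the free boundary setting in~\cite{Med}. The closed 1-form in Section~\ref{aux} is the one behind the classical Moutard transformation.

\subsection{Plan of the paper}
Section~\ref{notation} fixes the notation. In Section~\ref{prelim} we recall results of Fraser and Schoen and prove the inequality in Theorem~\ref{main}. Section~\ref{tech} contains the identities for annuli and M\"obius bands. In Section~\ref{aux} we compare the index with the Steklov spectrum. Theorems~\ref{main}, \ref{FSindex} and~\ref{three} are proved in Sections~\ref{proofmain}, \ref{proofFS} and~\ref{proofthree} respectively.

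\section{Notation and definitions}\label{notation}

\begin{itemize}
\item $\Sigma$ is a compact connected surface, and $u\colon\Sigma\to\mathbb B^n$ is a free boundary minimal immersion, smooth up to the boundary. All indices refer to the immersion.
\item $\eta$ is the outward unit conormal and $\tau$ is a unit tangent of $\partial\Sigma$. The free boundary condition is $\eta=u$. Differentiating it along $\partial\Sigma$ gives $B(\tau,\eta)=0$, where $B$ is the second fundamental form.
\item $\Sigma$ is \textit{flat} if $B\equiv0$. Since $\partial\Sigma$ has geodesic curvature $1$, the Gauss--Bonnet formula shows that a flat $\Sigma$ is a disk.
\item $v^\perp$ and $v^\top$ are the normal and tangential parts of a vector $v$, and $\nabla$ is the \emph{normal} connection.
\item The second variation of the area is the quadratic form
$$
S(X,X)=\int_\Sigma\Big(|\nabla X|^2-\sum_{i,j}(B(e_i,e_j)\cdot X)^2\Big)dv-\int_{\partial\Sigma}|X|^2ds
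$$
on normal fields of class $H^1$, where $e_1,e_2$ is an orthonormal tangent frame. If $X$ is a \textit{Jacobi field}, i.e.\ it solves the interior Euler--Lagrange equation of $S$, then
\begin{equation}\label{green}
S(X,Y)=\int_{\partial\Sigma}(\nabla_\eta X-X)\cdot Y\,ds .
\end{equation}
\item $\Ind(\Sigma)$ is the index of $S$, and $\Nul(\Sigma)=\dim\ker S$. The kernel consists of the Jacobi fields with $\nabla_\eta X=X$ on $\partial\Sigma$.
\item The \textit{spectral index} $\Ind_S(\Sigma)\geqslant1$ is the number of Steklov eigenvalues of $\Sigma$ in $[0,1)$, counted with multiplicity. It equals the index of the form $\int_\Sigma|d\varphi|^2dv-\int_{\partial\Sigma}\varphi^2ds$.
\item $E$ is the span of the Steklov eigenfunctions with eigenvalue at most $1$. The coordinate functions have eigenvalue $1$. Hence, if $u(\Sigma)$ spans $\mathbb R^n$, then $\dim E\geqslant\Ind_S(\Sigma)+n$.
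\item For $k>l\geqslant 1$ and $T$ as in~\eqref{rho}, $\mathbb A_{k,l}$ is the immersion of $[-T,T]\times\mathbb S^1$ given by
$$
u(t,\theta)=\tfrac1r\big(k\sinh (lt)\,e^{il\theta},\ l\cosh (kt)\,e^{ik\theta}\big)\in\mathbb C^2=\mathbb R^4,
$$
where $r>0$ is chosen so that $|u(T,\theta)|=1$. If $k$ is even and $l$ is odd, then $u$ is invariant under $\iota(t,\theta)=(-t,\theta+\pi)$, and $\mathbb M_{k,l}$ is the quotient.
\end{itemize}

\section{Preliminaries}\label{prelim}

\begin{theorem}[Fraser--Schoen~\cite{FS}]\label{FS}
\begin{enumerate}
\item For $v\in\mathbb R^n$ the field $v^\perp$ is a Jacobi field, and $S(v^\perp,v^\perp)=-2\int_\Sigma|v^\perp|^2dv$.
\item An annulus or a M\"obius band has $\Ind_S(\Sigma)=1$ if and only if it is congruent to the critical catenoid or to the critical M\"obius band.
\end{enumerate}
\end{theorem}

The next two lemmas are standard.

\begin{lemma}\label{count}
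Let $U$ be a finite-dimensional space of normal fields such that $S\leqslant0$ on $U$ and $U\cap\ker S=0$. Then $\Ind(\Sigma)\geqslant\dim U$.
\end{lemma}

\begin{proof}
If $X$ is $L^2$-orthogonal to the negative eigenspaces of $S$, then $S(X,X)\geqslant 0$, with equality only for $X\in\ker S$. So the projection of $U$ to the sum of these eigenspaces is injective.
\end{proof}

\begin{lemma}\label{codim}
If $u(\Sigma)\subset\mathbb R^{n'}\subset\mathbb R^n$, then the index of $\Sigma$ in $\mathbb B^n$ equals its index in $\mathbb B^{n'}$ plus $(n-n')\Ind_S(\Sigma)$.
\end{lemma}

\begin{proof}
The form $S$ splits. On each of the $n-n'$ constant normal directions it is the form that defines $\Ind_S(\Sigma)$.
\end{proof}

The dilation field $u^\perp$ is a Jacobi field. On $\partial\Sigma$ it satisfies $u^\perp=0$ and $\nabla_\eta u^\perp=-B(\eta,\eta)$.

\begin{proposition}\label{lower}
Let $\Sigma$ be non-flat. Then $B(\eta,\eta)\not\equiv0$ on $\partial\Sigma$, and $\Ind(\Sigma)\geqslant n+1$. If $\Ind(\Sigma)=n+1$, then every normal field $Z$ with $Z|_{\partial\Sigma}=0$ and $S(Z,Z)\leqslant0$ is a constant multiple of $u^\perp$.
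\end{proposition}

\begin{proof}
Suppose that $B(\eta,\eta)=-B(\tau,\tau)$ vanishes on a boundary component. Then this component is mapped to a great circle, lying in some plane. For $v$ orthogonal to this plane, the harmonic function $u\cdot v$ has zero Cauchy data, so it vanishes. Thus $\Sigma$ is flat, a contradiction. In particular $u^\perp\not\equiv0$.

If $v\neq0$ and $v^\perp\equiv0$, then $B(v,\cdot)=0$, and $B\equiv0$ because $B$ is trace-free. So by Theorem~\ref{FS} the fields $v^\perp$ form an $n$-dimensional space $U_1$ on which $S$ is negative definite.

Let $U_2$ be a finite-dimensional space of fields vanishing on $\partial\Sigma$, with $S\leqslant0$ on $U_2$. By~\eqref{green}, $U_1$ and $U_2$ are $S$-orthogonal. Hence their sum is direct and $S\leqslant 0$ on it. If $v^\perp+Z\in\ker S$ with $Z\in U_2$, then pairing with $v^\perp$ gives $v=0$. Then $Z$ is a Jacobi field with zero Cauchy data, and $Z=0$ by unique continuation. Lemma~\ref{count} yields $\Ind(\Sigma)\geqslant n+\dim U_2$.

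Taking $U_2=\mathbb Ru^\perp$ proves the inequality. For the last assertion take $U_2=\mathbb Ru^\perp+\mathbb RZ$, which is allowed because $S(u^\perp,Z)=0$ by~\eqref{green}.
\end{proof}

\section{Technical results}\label{tech}

In this section and the next three, $\Sigma$ is an annulus or a M\"obius band. Let $\tS$ be $\Sigma$ in the first case and its orientable double cover in the second. We identify $\tS$ conformally with $[-T,T]\times\mathbb S^1$ for some $T>0$. The metric is then $e^{2\omega}(dt^2+d\theta^2)$, and in the second case the deck transformation is $\iota(t,\theta)=(-t,\theta+\pi)$. Fields on a M\"obius band are identified with $\iota$-invariant fields on $\tS$, and $S$ is computed on $\tS$, which only doubles it.

Interior integrals, norms of 1-forms and the Laplacian $\Delta$ now refer to the flat metric $dt^2+d\theta^2$. The Hodge star is given by $*dt=d\theta$, $*d\theta=-dt$. Put
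$$
P=u_{tt}^\perp=-u_{\theta\theta}^\perp,\qquad Q=u_{t\theta}^\perp .
$$
On a M\"obius band $P\circ\iota=P$ and $Q\circ\iota=-Q$. The second variation reads
\begin{equation}\label{S}
S(X,X)=\int_{\tS}\Big(|\nabla X|^2-2e^{-2\omega}\big((P\cdot X)^2+(Q\cdot X)^2\big)\Big)-\int_{\partial\tS}|X|^2ds .
\end{equation}

The first claim is essentially contained in~\cite[Section 4]{Med}.

\begin{claim}\label{hopf}
One has $Q=0$ on $\partial\tS$, and there is a constant $c>0$ such that
\begin{gather}
\nabla_\theta P=\nabla_tQ,\qquad\nabla_tP=-\nabla_\theta Q,\label{codazzi}\\
P\cdot Q=0,\qquad |P|^2-|Q|^2=c,\label{const}\\
(\nabla_t\nabla_\theta-\nabla_\theta\nabla_t)P=-2e^{-2\omega}|P|^2Q.\label{ricci}
\end{gather}
\end{claim}

\begin{proof}
The boundary condition is $B(\tau,\eta)=0$, and~\eqref{codazzi} are the Codazzi equations. By~\eqref{codazzi}, the function $|P|^2-|Q|^2-2iP\cdot Q$ is holomorphic in $t+i\theta$. It is real on the boundary, hence a real constant $c$. On the boundary $c=|P|^2$, so $c>0$ by Proposition~\ref{lower}. Since $P\cdot Q=0$, the shape operator in the direction $P$ is $e^{-2\omega}|P|^2\operatorname{diag}(1,-1)$, and~\eqref{ricci} is the Ricci equation.
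\end{proof}

Thus $N_1=P/|P|$ is a smooth unit normal field on $\Sigma$. The Lipschitz field $Z=|Q|N_1$ is also defined on $\Sigma$, and it vanishes on $\partial\Sigma$.

\begin{claim}\label{reduction}
One has $S(Z,Z)\leqslant0$. If $S(Z,Z)=0$, then $u(\Sigma)$ lies in a linear subspace of dimension at most $4$. If $Q\equiv0$, it lies in a linear subspace of dimension $3$.
\end{claim}

\begin{proof}
Suppose first that $Q\equiv0$. Then $Z=0$, and $P$ is parallel by~\eqref{codazzi}. So the span of $u_t,u_\theta,P$ is a constant subspace. It contains $u$ on the boundary, and hence everywhere.

Now let $Q\not\equiv0$. By analyticity $Q\neq0$ almost everywhere. By~\eqref{codazzi} and~\eqref{ricci}, $(\nabla_t\nabla_t+\nabla_\theta\nabla_\theta)Q=-2e^{-2\omega}|P|^2Q$. Since $Q$ vanishes on the boundary, this gives $\int|\nabla Q|^2=2\int e^{-2\omega}|P|^2|Q|^2$. So by~\eqref{S},
$$
S(Z,Z)=\int_{\tS}\big(|\nabla Z|^2-|\nabla Q|^2\big).
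$$
Where $Q\neq0$, write $\nabla N_1=\alpha\,Q/|Q|+\beta$, with $\alpha$ a real 1-form and $\beta$ taking values orthogonal to $P$ and $Q$. The $Q$-components of~\eqref{codazzi} give $|P|\alpha=*d|Q|$. From~\eqref{const} we get $|P|\,d|P|=|Q|\,d|Q|$. Therefore $|d|Q||=|P||\alpha|$ and $|d|P||=|Q||\alpha|$. Also $|\nabla Q|=|\nabla P|$ by~\eqref{codazzi}. Hence
\begin{align*}
|\nabla Q|^2&=(|P|^2+|Q|^2)|\alpha|^2+|P|^2|\beta|^2,\\
|\nabla Z|^2&=(|P|^2+|Q|^2)|\alpha|^2+|Q|^2|\beta|^2,
\end{align*}
and $S(Z,Z)=-c\int|\beta|^2\leqslant0$.

If $\beta=0$, then $\nabla P$ takes values in the span of $P$ and $Q$, and by~\eqref{codazzi} so does $\nabla Q$. Then the span of $u_t,u_\theta,P,Q$ is locally constant on $\{Q\neq0\}$. By analyticity $u(\Sigma)$ lies in a 4-dimensional affine subspace. This subspace is linear, because $u$ is tangent to $\Sigma$ along the boundary.
\end{proof}

For the rest of this section let $n=4$. Fix an orientation of $\mathbb R^4$, and let $N_2$ be the unit normal field on $\tS$ for which $(u_t,u_\theta,N_1,N_2)$ is a positive orthogonal frame. By~\eqref{const} there is a smooth function $\mu$, vanishing on $\partial\tS$, such that
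$$
P=\sqrt c\,\cosh\mu\;N_1,\qquad Q=\sqrt c\,\sinh\mu\;N_2 .
$$
Reversing the orientation replaces $\mu$ by $-\mu$. On a M\"obius band $\mu\circ\iota=\mu$ and $N_2\circ\iota=-N_2$. We abbreviate
$$
p=\cosh\mu,\quad q=\sinh\mu,\quad h=\tanh\mu,\quad\lambda=ce^{-2\omega},\quad V=2\lambda+2p^{-2}|d\mu|^2>0 .
$$

\begin{claim}\label{structure}
One has
$$
\nabla N_1=(*d\mu)N_2,\qquad\Delta\mu=-2\lambda pq,\qquad\Delta\omega=\lambda(p^2+q^2),\qquad\Delta h+Vh=0 .
$$
\end{claim}

\begin{proof}
The first identity is the $N_2$-component of~\eqref{codazzi}. With it, \eqref{ricci} becomes the second. The third is the Gauss equation. The fourth follows from the second by the chain rule.
\end{proof}

Consequently, for $X=fN_1+gN_2$,
\begin{equation}\label{Sfg}
\begin{split}
S(X,X)={}&\int_{\tS}\Big(|df-g*d\mu|^2+|dg+f*d\mu|^2-2\lambda(p^2f^2+q^2g^2)\Big)\\
&-\int_{\partial\tS}(f^2+g^2)\,ds .
\end{split}
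\end{equation}
The following identity is the key to both Theorem~\ref{main} and Theorem~\ref{FSindex}.

\begin{claim}\label{square}
For $X=p(\varphi N_1+\psi N_2)$ one has
\begin{align*}
S(X,X)={}&\int_{\tS}\big(|d\varphi|^2-V\varphi^2\big)+\int_{\tS}p^2\big|d\psi+*(\varphi\,dh-h\,d\varphi)\big|^2\\
&-\int_{\partial\tS}(\varphi^2+\psi^2)\,ds .
\end{align*}
\end{claim}

\begin{proof}
Substitute $f=p\varphi$ and $g=p\psi$ in~\eqref{Sfg}. The boundary term is as stated, since $p=1$ there. The two squares add up to
\begin{align*}
&p^2(|d\varphi|^2+|d\psi|^2)+(p^2+q^2)(\varphi^2+\psi^2)|d\mu|^2\\
&\qquad+pq\,\langle d(\varphi^2+\psi^2),d\mu\rangle+2p^2\langle\varphi\,d\psi-\psi\,d\varphi,*d\mu\rangle .
\end{align*}
Integrate the third term by parts, using $q|_{\partial\tS}=0$ and $\Delta\mu=-2\lambda pq$. The second and third terms together then contribute $2\int\lambda p^2q^2(\varphi^2+\psi^2)$. So the interior part of~\eqref{Sfg} equals
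$$
I=\int_{\tS}p^2\big(|d\varphi|^2+|d\psi|^2-2\lambda\varphi^2\big)+2\int_{\tS}p^2\,d\mu\wedge(\varphi\,d\psi-\psi\,d\varphi).
$$
Put $w=\varphi\,dh-h\,d\varphi=p^{-2}\varphi\,d\mu-h\,d\varphi$. Since $(pq)'=p^2+q^2$ as a function of $\mu$,
$$
p^2\,d\mu\wedge(\varphi\,d\psi-\psi\,d\varphi)-p^2\,w\wedge d\psi=d\Big(\frac{pq-\mu}2\,\varphi\,d\psi-\frac{pq+\mu}2\,\psi\,d\varphi\Big).
$$
The 1-form on the right vanishes on the boundary. So the last integral in $I$ equals $\int p^2\langle d\psi,*w\rangle$, and
$$
I=\int_{\tS}p^2|d\psi+*w|^2+\int_{\tS}\big(p^2|d\varphi|^2-p^2|w|^2-2\lambda p^2\varphi^2\big).
$$
The second integrand is
$$
|d\varphi|^2-p^{-2}|d\mu|^2\varphi^2+h\langle d(\varphi^2),d\mu\rangle-2\lambda p^2\varphi^2 .
$$
Integration by parts replaces its third term by $(2\lambda q^2-p^{-2}|d\mu|^2)\varphi^2$. What remains is $|d\varphi|^2-V\varphi^2$.
\end{proof}

Taking $\varphi=h$ and $\psi=0$ shows that $S(qN_1,qN_1)=0$.

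\section{An auxiliary theorem}\label{aux}

Medvedev~\cite[Theorem 1.5]{Med} proved that $\Ind(\Sigma)\geqslant\Ind_S(\Sigma)+n$ for non-flat hypersurfaces. We need an analogue in codimension two.

\begin{theorem}\label{comparison}
Let $\Sigma$ be a free boundary minimal annulus or M\"obius band in $\mathbb B^4$. Suppose that $\mu\geqslant0$ and $\mu\not\equiv0$. Then
$$
\Ind(\Sigma)\geqslant\dim E\geqslant\Ind_S(\Sigma)+4 .
$$
\end{theorem}

\begin{proof}
The fields $P$ and $Q$ are independent somewhere, so $u(\Sigma)$ spans $\mathbb R^4$. This gives the second inequality.

The function $h\geqslant0$ solves $\Delta h+Vh=0$ and vanishes on the boundary. By the strong maximum principle it is positive in the interior. So it is a first Dirichlet eigenfunction of $-\Delta-V$, with eigenvalue $0$. Consider the scalar form
$$
R(\varphi)=\int_{\tS}\big(|d\varphi|^2-V\varphi^2\big)-\int_{\partial\tS}\varphi^2ds .
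$$
It is non-negative on $H^1_0(\tS)$, where it vanishes only on $\mathbb Rh$. It is negative definite on $E$, because $V>0$.

Let $U$ be the space of normal fields $X=p(\varphi N_1+\psi N_2)$ on $\Sigma$ such that
\begin{enumerate}
\item[(i)] $\Delta\varphi+V\varphi=0$, and $\varphi=\varphi_0$ on $\partial\tS$ for some $\varphi_0\in E$;
\item[(ii)] $d\psi=-*(\varphi\,dh-h\,d\varphi)$.
\end{enumerate}
By (i), $R(\varphi_0)=R(\varphi)+R(\varphi_0-\varphi)\geqslant R(\varphi)$. So Claim~\ref{square} gives, for $X\in U$,
$$
S(X,X)=R(\varphi)-\int_{\partial\tS}\psi^2ds\leqslant R(\varphi_0)-\int_{\partial\tS}\psi^2ds\leqslant0 .
$$
If $S(X,X)=0$, then $\varphi_0=0$ and $\psi|_{\partial\tS}=0$. Hence $\varphi\in\mathbb Rh$ and $\psi=0$, i.e.\ $X\in\mathbb R\,qN_1$. The field $qN_1$ is not in $\ker S$, since it vanishes on the boundary and $q_\eta<0$ there by the Hopf lemma. Thus $\Ind(\Sigma)\geqslant\dim U$ by Lemma~\ref{count}.

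It remains to show that $\dim U\geqslant\dim E$. For $\varphi_0\in E$ set
$$
\Pi_\pm(\varphi_0)=\int_0^{2\pi}(\varphi_0h_t)(\pm T,\theta)\,d\theta ,
$$
and suppose that $\Pi_+(\varphi_0)=\Pi_-(\varphi_0)=0$. Then $\int_{\partial\tS}\varphi_0h_\eta\,ds=0$. By the Fredholm alternative, (i) has a solution $\varphi$, unique up to a multiple of $h$. The 1-form $*(\varphi\,dh-h\,d\varphi)$ is closed, because $\varphi\Delta h-h\Delta\varphi=0$. Its period over the circle $t=T$ is $\Pi_+(\varphi_0)=0$. So (ii) has a solution $\psi$, unique up to a constant.

If $\Sigma$ is an annulus, we have imposed two linear conditions on $\varphi_0$ and gained two free constants. Hence $\dim U\geqslant\dim E$.

If $\Sigma$ is a M\"obius band, then $\varphi_0$ and $h$ are $\iota$-invariant. So $\Pi_-=-\Pi_+$, and we have imposed only one condition. By averaging we may take $\varphi$ invariant. Since $\iota$ reverses the orientation, $\psi+\psi\circ\iota$ is then constant. So exactly one choice of the additive constant gives $\psi\circ\iota=-\psi$, and with this choice $X$ descends to $\Sigma$. The multiple of $h$ remains free, and again $\dim U\geqslant\dim E$.
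\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

The inequality is Proposition~\ref{lower}. The critical catenoid has index 4 in $\mathbb B^3$, and the critical M\"obius band has index 5 in $\mathbb B^4$. Both have spectral index 1. By Lemma~\ref{codim} both have index $n+1$ in $\mathbb B^n$.

Conversely, let $\Sigma$ be an annulus or a M\"obius band of index $n+1$. By Claim~\ref{reduction} and Proposition~\ref{lower}, the field $Z=|Q|N_1$ is a multiple of $u^\perp$. Hence $S(Z,Z)=0$. By Claim~\ref{reduction} again, $u(\Sigma)$ spans a subspace of dimension $n'\in\{3,4\}$. By Lemma~\ref{codim} the index of $\Sigma$ in $\mathbb B^{n'}$ is at most $n'+1$, and by Proposition~\ref{lower} it equals $n'+1$. So we may assume that $n=n'$.

If $n=3$, then $N_1$ is a unit normal of the hypersurface $\Sigma$. By~\eqref{S}, $S$ is negative definite on the fields $\varphi N_1$ with $\varphi\in E$. Thus $4\geqslant\dim E\geqslant\Ind_S(\Sigma)+3$.

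If $n=4$, then $\mu\not\equiv0$ by Claim~\ref{reduction}. The fields $qN_1$ and $|q|N_1=Z/\sqrt c$ are non-zero, vanish on the boundary and are null for $S$. By Proposition~\ref{lower} they are proportional. Hence $\mu$ does not change sign, and we may orient $\mathbb R^4$ so that $\mu\geqslant0$. Theorem~\ref{comparison} gives $5\geqslant\Ind_S(\Sigma)+4$.

In both cases $\Ind_S(\Sigma)=1$, and Theorem~\ref{FS}(2) completes the proof. \qed

\section{Proof of Theorem~\ref{FSindex}}\label{proofFS}

\subsection{Separation of variables}

Let $\tS=\mathbb A_{k,l}$. Put $d_\pm=k\pm l$ and $a=kl/\rho$. By~\eqref{rho} and the addition formula for $\tanh$,
\begin{equation}\label{dpm}
d_\pm\tanh d_\pm T=\rho\pm a .
\end{equation}
A direct computation gives
$$
e^{2\omega}=\frac{k^2l^2}{r^2}\cosh d_+t\,\cosh d_-t,\qquad c=|u_{tt}|^2-|u_{t\theta}|^2=\frac{k^2l^2}{r^2}\,d_+d_- .
$$
Together with the equation $\omega''=\lambda\cosh2\mu$ this yields, for a suitable orientation,
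$$
\lambda=\frac{d_+d_-}{\cosh d_+t\,\cosh d_-t},\qquad e^{2\mu}=\frac{d_+\cosh d_-t}{d_-\cosh d_+t}.
$$
So $\mu$ is even in $t$, decreases on $[0,T]$, and is positive on $(-T,T)$. At $t=T$ we have $u_t=\rho u$. Using~\eqref{dpm} and $\mu(T)=0$, we find that at $t=T$
\begin{equation}\label{bdry}
e^\omega=\omega'=\rho,\qquad\mu'=-a,\qquad\lambda=d_+^2-(\rho+a)^2=k^2+l^2-\rho^2-a^2 .
\end{equation}

Since $h>0$ in the interior, Claim~\ref{square} has the following consequence.

\begin{claim}\label{dirichlet}
On normal fields vanishing on $\partial\tS$ the form $S$ is non-negative, and it vanishes only on $\mathbb R\,qN_1$.
\end{claim}

\begin{remark}
In particular $u^\perp$ is a multiple of $qN_1$. Up to a constant, $qN_1$ is the field $J\Omega_2$ of~\cite{Med}. These two fields are asserted to be independent in the proof of~\cite[Theorem 5.2]{Med}. The statement of that theorem remains true, by Theorem~\ref{FSindex}.
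\end{remark}

The form~\eqref{Sfg} splits into Fourier modes $m\geqslant0$. For $m\geqslant1$ the mode is the $S$-orthogonal sum of the space of fields
\begin{equation}\label{mode}
X=f(t)\cos m\theta\;N_1+g(t)\sin m\theta\;N_2
\end{equation}
and of its image under a rotation in $\theta$. The space~\eqref{mode} splits further into an \textit{even sector} ($f$ even, $g$ odd) and an \textit{odd sector} ($f$ odd, $g$ even). Thus each sector with $m\geqslant1$ is counted twice. The $\iota$-invariant fields are those of the even sectors with even $m$ and of the odd sectors with odd $m$.

Put $V_1=\mu'^2-2\lambda p^2$ and $V_2=\mu'^2-2\lambda q^2=V_1+2\lambda$. By~\eqref{Sfg}, the field~\eqref{mode} is a Jacobi field if and only if
\begin{equation}\label{ode}
f''-m^2f=V_1f+2m\mu'g,\qquad g''-m^2g=V_2g+2m\mu'f .
\end{equation}
For two Jacobi fields in the same sector, \eqref{green} becomes
\begin{equation}\label{pair}
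S(X,\widetilde X)=2\pi\big[(f'-\rho f)\tilde f+(g'-\rho g)\tilde g\big]_{t=T}.
\end{equation}

\subsection{Jacobi fields}

Put $s_1=p\omega'+q\mu'$ and $s_2=q\omega'+p\mu'$. Claim~\ref{structure} and the relation $\lambda'=-2\omega'\lambda$ give
\begin{gather}
s_1'=\mu's_2+\lambda p,\qquad s_2'=\mu's_1-\lambda q,\label{s}\\
q''=V_1q,\qquad s_1''=V_1s_1,\qquad p''=V_2p,\qquad s_2''=V_2s_2 .\label{zero}
\end{gather}
By~\eqref{bdry}, at $t=T$ we have
\begin{equation}\label{sT}
s_1=\rho,\qquad s_1'=k^2+l^2-\rho^2,\qquad s_2=-a,\qquad s_2'=-a\rho .
\end{equation}

\begin{claim}\label{jacobi}
Let $m\geqslant1$ and $A''=m^2A$. Then the pairs $(f,g)$ given by
$$
X_1=\big(qA'/m,\ pA\big),\qquad X_2=\big(pA'-s_1A,\ mqA-s_2A'/m\big)
$$
solve~\eqref{ode}.
\end{claim}

\begin{proof}
For $X_1$ this is immediate from~\eqref{zero}. For $X_2$ we have
\begin{align*}
f''-m^2f&=(p''-2s_1')A'+(2m^2p'-s_1'')A,\\
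g''-m^2g&=m(q''-2s_2')A+(2mq'-s_2''/m)A'.
\end{align*}
By~\eqref{s} and~\eqref{zero}, $p''-2s_1'=V_1p-2\mu's_2$ and $q''-2s_2'=V_2q-2\mu's_1$. Substituting these gives~\eqref{ode}.
\end{proof}

In the even sector take $A=\sinh mt/\sinh mT$, and in the odd sector take $A=\cosh mt/\cosh mT$. Then $A(T)=1$, and $\Lambda=A'(T)$ equals
$$
\Lambda_e(m)=m\coth mT\qquad\text{or}\qquad\Lambda_o(m)=m\tanh mT
$$
respectively. Put
$$
M=m^2-2\rho\Lambda+2\rho^2-k^2-l^2 ,
$$
and write $M_e(m)$ or $M_o(m)$ according to the sector. By~\eqref{sT}, the boundary data at $t=T$ are
$$
\begin{array}{c|cc|cc}
&f&g&f'-\rho f&g'-\rho g\\\hline
X_1&0&1&-a\Lambda/m&\Lambda-\rho\\
X_2&\Lambda-\rho&a\Lambda/m&M&0
\end{array}
$$

By Claim~\ref{dirichlet}, a sector with $m\geqslant1$ is the $S$-orthogonal sum of two subspaces. The first consists of the fields vanishing on the boundary, and $S$ is positive definite on it. The second is a 2-dimensional space of Jacobi fields, parametrized by $(f(T),g(T))$.

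If $\Lambda\neq\rho$, then $X_1,X_2$ is a basis of the second space. By~\eqref{pair} the matrix of $S$ in this basis is
$$
2\pi(\Lambda-\rho)\operatorname{diag}(1,M).
$$
If $\Lambda=\rho$, then $X_1$ is a null vector which pairs non-trivially with any Jacobi field having $f(T)\neq0$. So the signature is $(1,1)$. This case occurs for $m=l$ in the even sector and for $m=k$ in the odd sector, and then $M=m^2-k^2-l^2<0$. We conclude:
\begin{itemize}
\item if $M<0$, the sector has index 1 and nullity 0;
\item if $M>0$, it has nullity 0, and index 2 or 0 according as $\Lambda<\rho$ or $\Lambda>\rho$;
\item if $M=0$, it has nullity 1, and index 1 or 0 according as $\Lambda<\rho$ or $\Lambda>\rho$.
\end{itemize}

\subsection{The count}

\begin{claim}\label{signs}
On $[0,\infty)$ the function $M_o$ vanishes exactly at $k\pm l$, is negative between these points, and is positive elsewhere. The function $M_e$ has exactly one zero $m_*$, is negative before it, and is positive after it. Moreover, $k+l<m_*<2k$.
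\end{claim}

\begin{proof}
The expansions
$$
\Lambda_o=\sum_{j\geqslant1}\frac{2Tm^2}{T^2m^2+\pi^2(j-\frac12)^2},\qquad\Lambda_e=\frac1T+\sum_{j\geqslant1}\frac{2Tm^2}{T^2m^2+\pi^2j^2}
$$
show that $M_o$ and $M_e$ are strictly convex functions of $m^2$. By~\eqref{dpm}, $M_o(k\pm l)=0$. This proves the first assertion.

By~\eqref{rho}, $\rho<k$ and $\rho T=lT\coth lT<1+lT$. Hence
$$
M_e(0)=2\rho(\rho-1/T)-k^2-l^2<2kl-k^2-l^2<0 .
$$
Next, $M_e(k+l)<M_o(k+l)=0$. Finally, $2k\coth2kT=(k^2+\rho^2)/\rho$ gives $M_e(2k)=k^2-l^2>0$. The remaining assertions follow by convexity.
\end{proof}

Note that $\Lambda_e<\rho$ exactly when $m<l$, and $\Lambda_o<\rho$ exactly when $m<k$. So for $m\geqslant1$:
\begin{itemize}
\item the even sector has index 1 for $m<m_*$ and index 0 for $m\geqslant m_*$; its nullity is 1 if $m=m_*$ and 0 otherwise;
\item the odd sector has index 2 for $m<k-l$, index 1 for $k-l\leqslant m<k+l$, and index 0 for $m\geqslant k+l$; its nullity is 1 if $m=k\pm l$ and 0 otherwise.
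\end{itemize}

In the mode $m=0$ we have $X=f(t)N_1+g(t)N_2$, and the components decouple. There are four subspaces, according to the component and its parity. By Claim~\ref{dirichlet} each has index at most 1. By~\eqref{zero} each contains one Jacobi field up to scale, and we use~\eqref{sT} to evaluate it.
\begin{itemize}
\item For even $f$ the Jacobi field is $qN_1$. It is null and not in $\ker S$. So the index is 1 and the nullity is 0.
\item For odd $f$ it is $s_1N_1$, and $s_1(s_1'-\rho s_1)=-\rho M_o(0)<0$ at $t=T$. So the index is 1 and the nullity is 0.
\item For even $g$ it is $pN_2$, and $p(p'-\rho p)=-\rho<0$ at $t=T$. So the index is 1 and the nullity is 0.
\item For odd $g$ it is $s_2N_2$, and $s_2'-\rho s_2=0$ at $t=T$. So the index is 0 and the nullity is 1.
\end{itemize}
Only the first and the last of these subspaces are $\iota$-invariant fields.

Summing over all sectors,
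$$
\Ind(\mathbb A_{k,l})=3+2(\lceil m_*\rceil-1)+2\big(2(k-l-1)+2l\big)=4k+2\lceil m_*\rceil-3 .
$$
For $\mathbb M_{k,l}$ the numbers $k\pm l$ are odd. There are $\lceil m_*/2\rceil-1$ positive even integers below $m_*$. There are $(k-l-1)/2$ positive odd integers below $k-l$, and $l$ odd integers in $[k-l,k+l)$. Hence
$$
\Ind(\mathbb M_{k,l})=1+2(\lceil m_*/2\rceil-1)+2\big((k-l-1)+l\big)=2k+2\lceil m_*/2\rceil-3 .
$$
In both cases the modes $0$ and $k\pm l$ contribute $1+2+2=5$ to the nullity. Two more dimensions appear exactly when $m_*$ is an integer for $\mathbb A_{k,l}$, or an even integer for $\mathbb M_{k,l}$. \qed

\section{Proof of Theorem~\ref{three}}\label{proofthree}

We close up the Gauss map of $\Sigma$ with convex spherical domains and compare $S$ with the index form of the resulting rational map. For a holomorphic map $\phi\colon\mathbb S^2\to\mathbb S^2$ of degree $d\geqslant1$ put
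$$
S_\phi(f)=\int_{\mathbb S^2}\big(|df|^2-|d\phi|^2f^2\big).
$$
Ejiri--Kotani~\cite{EK} and Montiel--Ros~\cite{MR} proved that for a dense set of such maps $S_\phi$ has index $2d-1$ and nullity $3$. Eigenvalues depend continuously on the potential. So for \emph{every} $\phi$ of degree $d$ the operator $-\Delta-|d\phi|^2$ has at least $2d+2$ non-positive eigenvalues.

The next lemma is a variant of the Lichnerowicz--Reilly argument~\cite{Rei}.

\begin{lemma}\label{cap}
Let $D\subset\mathbb S^2$ be a smooth convex domain, and let $f\in H^1(D)$ satisfy $\int_{\partial D}f=0$. Then $\int_D|df|^2\geqslant2\int_Df^2$.
\end{lemma}

\begin{proof}
Let $w$ minimize $\int_D|df|^2/\int_Df^2$ under the constraint, and let $\sigma>0$ be the minimum. Then $\Delta w=-\sigma w$, and the outward normal derivative $w_{\mathbf n}$ is constant on $\partial D$. Reilly's formula reads
$$
\int_D\big((\Delta w)^2-|\operatorname{Hess}w|^2-|dw|^2\big)=\int_{\partial D}\big(2w_{\mathbf n}\ddot w+k_g(w_{\mathbf n}^2+\dot w^2)\big),
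$$
where dots are arclength derivatives and $k_g\geqslant0$ is the geodesic curvature. The first boundary term integrates to zero, so the right-hand side is non-negative. Since $|\operatorname{Hess}w|^2\geqslant\frac12(\Delta w)^2$, we get $\frac12\sigma^2\geqslant\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
(1) We identify normal fields $f\nu$ with functions $f$. Choose $\nu$ so that $\zeta=u\cdot\nu$ is positive in the interior. The function $\zeta$ is then superharmonic and vanishes on $\partial\Sigma$. By the Hopf lemma,
$$
\kappa:=B(\eta,\eta)\cdot\nu=-\zeta_\eta>0 .
$$
Let $\gamma_i$ be a boundary component, parametrized by arclength $s$. Along it,
$$
\gamma_i''=-\gamma_i-\kappa\nu,\qquad\nu'=\kappa\tau,\qquad\nu_\eta=-\kappa u .
$$
Thus $\gamma_i$ is a simple closed curve in $\mathbb S^2$ with nowhere vanishing geodesic curvature. It bounds a strictly convex domain $C_i$ with outward conormal $\nu$. The polar domain
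$$
D_i=\{x\in\mathbb S^2: x\cdot y\leqslant0\ \text{for all}\ y\in C_i\}
$$
is smooth and strictly convex, and it lies in an open hemisphere. The Gauss map $\nu$ restricts to a diffeomorphism $\gamma_i\to\partial D_i$. The curve $\partial D_i$ has length element $\kappa\,ds$, geodesic curvature $1/\kappa$ and outward conormal $u$. By the Gauss--Bonnet formula, $D_i$ has area $2\pi-\Length(\gamma_i)$.

Since $\nu_\eta=-\kappa u$, the Gauss map sends a collar of $\gamma_i$ diffeomorphically onto an \emph{exterior} collar of $\partial D_i$. Glue each $D_i$ to $\Sigma$ along $\gamma_i$ by means of $\nu$, and extend $\nu$ over $D_i$ by the inclusion. We obtain a sphere $\widehat\Sigma\supset\Sigma$ and a branched covering $\phi\colon\widehat\Sigma\to\mathbb S^2$. Give $\widehat\Sigma$ the complex structure in which $\phi$ is holomorphic. On $\Sigma$ it induces the original conformal structure, because the Gauss map of a minimal surface is weakly conformal. By the Gauss--Bonnet formula, the area of $\nu(\Sigma)$, counted with multiplicity, is $\Length(\partial\Sigma)-2\pi(2-b)$. Adding the areas of the $D_i$ gives $4\pi(b-1)$. So $\phi$ has degree $b-1$, and in particular $b\geqslant2$.

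Let $W$ be the sum of the non-positive eigenspaces of $S_\phi$. Then $\dim W\geqslant2b$. The subspace
$$
W_0=\Big\{f\in W:\int_{\gamma_i}\kappa f\,ds=0\ \text{for}\ i=1,\dots,b\Big\}
$$
has dimension at least $b$. On $\Sigma$ we have $|d\phi|^2=|B|^2$. So for $f\in W_0$, Lemma~\ref{cap} gives
$$
S(f,f)=S_\phi(f)-\sum_{i=1}^b\int_{D_i}\big(|df|^2-2f^2\big)-\int_{\partial\Sigma}f^2ds\leqslant0 .
$$
Suppose that equality holds. Then $S_\phi(f)=0$, so $f\in\ker S_\phi$, and also $f=0$ on $\partial D_1$. The first Dirichlet eigenvalue of $D_1$ exceeds $2$, so $f=0$ on $D_1$. By unique continuation $f\equiv0$. Hence restriction to $\Sigma$ is injective on $W_0$, and $S$ is negative definite on the image.

Finally, $S(\zeta,f)=-\int_{\partial\Sigma}\kappa f\,ds$ for every $f$, by~\eqref{green}. So $\zeta$ is null, is $S$-orthogonal to $W_0$, and does not lie in $\ker S$. Lemma~\ref{count}, applied to $W_0\oplus\mathbb R\zeta$, gives $\Ind(\Sigma)\geqslant b+1$.

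(2) A surface of index 4 is not flat. The function $|\zeta|$ vanishes on the boundary and is null for $S$. By Proposition~\ref{lower} it is a multiple of $\zeta$. So $\zeta$ does not change sign, and by the strong maximum principle it has no interior zeros. By~\cite{Dev,Tra20}, $\Sigma$ has genus zero. Part (1) and its proof now give $b\in\{2,3\}$. If $b=2$, then $\Sigma$ is the critical catenoid by Theorem~\ref{main}.
\end{proof}

\end{document}
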